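\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vue}{\vu_\ep}
\newcommand{\Te}{\Theta_\ep}
\newcommand{\ph}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\Pe}{{\rm Pe}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\,{\rm d}}

\title{Homogenization of a non--homogeneous heat conducting fluid\\ at large P\'eclet number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An incompressible fluid with variable density and temperature dependent viscosity flows through a 3D domain with holes of size $\ep^3$, lying at distance at least $\ep$ from one another. Brinkman's law is known for this problem when the heat equation is quasi--static, that is, at P\'eclet number $\Pe=0$. We prove it for the full heat equation whenever $\Pe=O(\ep^{-2})$, for all weak solutions and on any time interval. This bound is optimal for periodic holes. For independently placed random holes, the law holds almost surely up to $\Pe=\ep^{-3+\gamma}$, for any $\gamma>0$. No arrangement of the holes allows an exponent larger than $3$.
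\end{abstract}

\section{Introduction}

The density $\vr$, the velocity $\vu$ and the temperature $\Theta$ of the fluid considered here obey the Boussinesq type system
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\qquad \Div\vu=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla P=\Div\mathbb S(\Theta,\nabla\vu)-\Theta\nabla F+\vc g,\label{i2}\\
\Pe\,\big[\partial_t(\vr\Theta)+\Div(\vr\Theta\vu)\big]-\Div(\kappa\nabla\Theta)=\nabla F\cdot\vu.\label{i3}
\end{gather}
Here $\mathbb S(\Theta,\nabla\vu)=\mu(\Theta)(\nabla\vu+\nabla^{\rm T}\vu)$, $F$ is a given potential, $\vc g$ is a driving force, and $\Pe\ge0$ is the P\'eclet number. Equation \eqref{i2} holds in a perforated domain $\Omega_\ep\subset\Omega$, while \eqref{i1} and \eqref{i3} hold in $\Omega$. We impose
\begin{equation}\label{i4}
\vu=0\ \mbox{outside}\ \Omega_\ep,\qquad \Theta|_{\partial\Omega}=0.
\end{equation}
The conductivity $\kappa=\kappa_\ep$ equals $\kappa_f>0$ in the fluid and $\kappa_s>0$ in the holes.

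Feireisl, Lu and Sun \cite{FLS} treated the quasi--static model $\Pe=0$ as an approximation of the usual heat equation, $\Pe=1$. They showed that holes of critical size produce the friction term $\mu(\Theta)\mathbb D\vu$. We ask how large $\Pe=\Pe_\ep$ may be for this conclusion to persist.

\subsection{Perforated domain}\label{iS1}

The geometry is that of \cite{FLS}. Let $\Omega\subset R^3$ be a bounded $C^{2+\nu}$ domain and
\[
\Omega_\ep=\Omega\setminus\bigcup_{k=1}^{K(\ep)}T_k,\quad T_k=x_k+\ep^3\overline U_{k,\ep},\quad |x_j-x_k|\ge\ep\ (j\ne k),\quad {\rm dist}[x_k,\partial\Omega]\ge\ep.
\]
The $U_{k,\ep}$ are uniformly $C^{2+\nu}$ simply connected domains with $B(0,\frac12)\subset U_{k,\ep}\Subset B(0,\frac34)$.

For $\vc e\in R^3$, let $\vc v^{\vc e}_k$ minimize the Dirichlet integral among the solenoidal fields in $W^{1,2}_0(B(x_k,1))$ that equal $\vc e$ on $T_k$. Define the matrix $\mathbb C_k$ by $\mathbb C_k\vc e\cdot\vc e'=\int\nabla\vc v^{\vc e}_k:\nabla\vc v^{\vc e'}_k$. We assume that
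\begin{equation}\label{i5}
\sum_k\mathbb C_k\,\delta_{x_k}\to\mathbb D\dd x\quad\mbox{weakly-(*) as measures on}\ \overline\Omega,
\end{equation}
with $\mathbb D$ bounded and positive definite. This follows from the corresponding hypothesis of \cite{FLS}.

The holes are called \emph{random} if the above conditions hold almost surely and, for each $\ep$, the centres $x_k$ are independent random points with
\begin{equation}\label{i6}
\sum_k{\rm Prob}\{x_k\in A\}\le C\ep^{-3}|A|\quad\mbox{for all Borel sets}\ A.
\end{equation}
For example, one may take identical holes, distributed uniformly in the cubes of side $\ep$ centred at points of $2\ep Z^3$. Constants $C$ never depend on $\ep$.

\subsection{Weak solutions}

We suppose that $\nabla F\in L^\infty(\Omega)$ and that $\mu$ is continuous and positive. The data satisfy
\begin{equation}\label{i7}
\begin{gathered}
0<\underline\vr\le\vr_{0,\ep}\le\overline\vr,\qquad |\Theta_{0,\ep}|\le C,\qquad \Div\vu_{0,\ep}=0,\qquad \vu_{0,\ep}=0\ \mbox{outside}\ \Omega_\ep,\\
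(\vr_{0,\ep},\vu_{0,\ep},\Theta_{0,\ep})\to(\vr_0,\vu_0,\Theta_0)\ \mbox{in}\ L^2(\Omega),\qquad \vc g_\ep\to\vc g\ \mbox{in}\ L^2(0,T;W^{-1,2}(\Omega)).
\end{gathered}
\end{equation}
Unless $\vc g_\ep\equiv0$, we also require $\inf\mu>0$.

A \emph{weak solution} is a triple with
\[
\vr\in C([0,T];L^1(\Omega)),\quad \underline\vr\le\vr\le\overline\vr,\qquad \vu,\Theta\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;W^{1,2}_0(\Omega))
\]
that satisfies \eqref{i4} and solves \eqref{i1}--\eqref{i3}, with their initial conditions, in the sense of distributions. The test functions in \eqref{i2} are solenoidal and supported in $[0,T)\times\Omega_\ep$. In addition, for a.a.\ $t$,
\begin{equation}\label{i8}
\frac12\int_\Omega\vr|\vu|^2(t)+\int_0^t\!\!\int_\Omega\mathbb S:\nabla\vu\le\frac12\int_\Omega\vr_{0,\ep}|\vu_{0,\ep}|^2+\int_0^t\langle\vc g_\ep-\Theta\nabla F,\vu\rangle .
\end{equation}
This is the usual finite energy class, cf.\ Lions \cite{Lions}. If $\Pe=0$ and $\vc g_\ep=0$, testing \eqref{i3} with $\Theta$ shows that \eqref{i8} is the energy inequality of \cite{FLS}.

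\subsection{Main results}

\begin{Theorem}\label{T1}
Let the domains be as in Section \ref{iS1}, let the data be as above, and let $\Pe_\ep\to\Pe_0\in[0,\infty]$ be a deterministic sequence. Assume one of the following:
\begin{itemize}
\item[{\rm(A)}] $\Pe_\ep\le C\ep^{-2}$;
\item[{\rm(B)}] the holes are random, $\ep=\ep_n\le1/n$, and $\Pe_\ep\le\ep^{-3+\gamma}$ for some $\gamma>0$.
\end{itemize}
Then every sequence of weak solutions has a subsequence such that
\[
\begin{split}
\vr_\ep&\to\vr\ \mbox{in}\ C([0,T];L^1(\Omega)),\qquad \Te\to\Theta\ \mbox{in}\ L^p((0,T)\times\Omega)\ \mbox{for all}\ p<\infty,\\
\vue&\to\vu\ \mbox{in}\ L^2((0,T)\times\Omega)\ \mbox{and weakly in}\ L^2(0,T;W^{1,2}_0(\Omega)).
\end{split}
\]
In the sense of distributions in $\Omega$, and with the initial data $(\vr_0,\vu_0,\Theta_0)$, the limit solves \eqref{i1},
\begin{equation}\label{i9}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\mu(\Theta)\mathbb D\vu+\nabla P=\Div\mathbb S(\Theta,\nabla\vu)-\Theta\nabla F+\vc g,
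\end{equation}
and the following heat equation. If $\Pe_0<\infty$, then $\Theta\in L^2(0,T;W^{1,2}_0(\Omega))$ solves \eqref{i3} with $\Pe=\Pe_0$, $\kappa=\kappa_f$. If $\Pe_0=\infty$, then $\partial_t(\vr\Theta)+\Div(\vr\Theta\vu)=0$.

In case {\rm(B)} this holds almost surely. The exceptional event depends neither on the data nor on the choice of solutions.
\end{Theorem}

The next result shows that both exponents are sharp.

\begin{Theorem}\label{T2}
Let $F=0$, $\kappa_s=\kappa_f=1$, $\inf\mu>0$ and $\mu(0)\ne\mu(1)$. Assume one of the following:
\begin{itemize}
\item[{\rm(a)}] $\ep^2\Pe_\ep\to\infty$, and the centres lie in $O(1/\ep)$ parallel planes, as periodic centres do;
\item[{\rm(b)}] $\ep^3\Pe_\ep\to\infty$, and the holes are any family as in Section \ref{iS1}.
\end{itemize}
Then there are data satisfying \eqref{i7}, and weak solutions converging as in Theorem \ref{T1}, such that $\Theta=0$ but the limit friction is $\mu(1)\mathbb D\vu$. The limit does not solve \eqref{i9}.
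\begin{itemize}
\item[{\rm(c)}] Replace $\Omega$ by the torus $R^3/Z^3$, with $1/\ep$ an integer and balls of radius $\ep^3/2$ centred on $\ep Z^3$. Let $\Lambda_\ep\to\infty$ arbitrarily slowly. Along a subsequence, the same failure occurs with $\vc g_\ep=0$ and some $\Pe_\ep\le\Lambda_\ep\ep^{-2}$.
\end{itemize}
\end{Theorem}

The homogenization theorem of \cite{FLS} is the case $\Pe_\ep=0$, $\vc g_\ep=0$ of (A). It builds on the work of Allaire \cite{All}, Desvillettes, Golse and Ricci \cite{DGR}, and Feireisl, Namlyeyeva and Ne\v casov\'a \cite{FNN}. Pan \cite{Pan} studied the critical problem without temperature. Recently, Pan and Wang \cite{PW1} obtained the rate $O(\ep)$ for periodic critical holes and regular limit solutions. Smaller and larger holes are treated in \cite{LPW} and \cite{PW2}, respectively. In \cite{LPW,PW1,PW2} the temperature is again quasi--static. We know of no earlier result in the critical case with temperature dependent viscosity and $\Pe_\ep\to\infty$.

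The drag on a hole is determined by the viscosity at distance $O(\ep^3)$ from it. In \cite{FLS}, this viscosity is identified through a uniform H\"older bound on $\Te$. No such bound exists if $\Pe_\ep\to\infty$, since the limit temperature may be discontinuous. The two thresholds have a simple explanation. The fluid whose heat reaches the holes occupies tubes of radius $\Pe^{-1/2}$ around the trajectories through them. There are $\ep^{-2}$ tubes if the holes are aligned with the flow, and $\ep^{-3}$ otherwise. The law can fail once the tubes have vanishing volume.

Our proof applies De Giorgi's method in cylinders that follow a mollified flow, a device taken from Vasseur \cite{Vas}. Local boundedness in the presence of rough solenoidal drifts is known for constant density, see \cite{AD,NU}. Trajectories are compared by means of the maximal function, as in Crippa and De Lellis \cite{CDL}. In case (B), the velocity may depend on the holes in an arbitrary way. We therefore show, by chaining in the spirit of Dudley \cite{Dud}, that no flow of bounded energy can be aligned with random holes.

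Two questions are left open. For random holes, we do not decide the borderline range $\ep^{-3+o(1)}\le\Pe_\ep\le C\ep^{-3}$. Moreover, the examples use initial temperatures that depend on $\ep$, and in (a), (b) also forces that depend on $\ep$. Fixed smooth data might allow larger P\'eclet numbers.

Section \ref{p} collects the estimates. In Section \ref{H}, the friction is expressed through the temperatures of the holes. These are identified in Section \ref{a}, which completes the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Section \ref{o}.

\section{Preliminaries and uniform estimates}\label{p}

We put $\gamma=1$ in case (A) and may assume $\gamma\le1$ in case (B). Thus $\Pe_\ep\le C\ep^{\gamma-3}$ in both cases. Velocities and temperatures are extended by zero outside $\Omega$, and $\|\cdot\|$ is the norm of $L^2((0,T)\times R^3)$. We write $[G]_s(x)$ for the mean of $G$ over $B(x,s)$, and $\langle G\rangle_s=[|G|^2]_s^{1/2}$. The H\"older and Sobolev--Poincar\'e inequalities give
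\begin{equation}\label{p1}
\big\langle G-[G]_r(x)\big\rangle_s(x)\le Cs^{-1/2}\|\nabla G\|_{L^2(B(x,r))},\qquad s\le r.
\end{equation}

\subsection{Global bounds}

\begin{Lemma}\label{L1}
Let $H'$ be Lipschitz and piecewise $C^1$. Every weak solution satisfies
\begin{equation}\label{p2}
\Pe\big[\partial_t(\vr H(\Theta))+\Div(\vr H(\Theta)\vu)\big]-\Div(\kappa\nabla H(\Theta))+\kappa H''(\Theta)|\nabla\Theta|^2=H'(\Theta)\nabla F\cdot\vu
\end{equation}
in distributions, with the corresponding initial value. If $H(0)=H'(0)=0$, the identity may be integrated over $\Omega$ without boundary terms.
\end{Lemma}

\begin{proof}
This is clear for $\Pe=0$, so let $\Pe>0$. By approximation we may suppose that $H$ is smooth, with $H'$ and $H''$ bounded. Denote mollification in $x$ at scale $r$ by a superscript, and set
\[
\vartheta=(\vr\Theta)^r/\vr^r,\qquad \vc R=(\vr\vu\Theta)^r-(\vr\vu)^r\vartheta .
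\]
Neither $\nabla\vartheta$ nor $\vc R$ changes when constants are added to $\vu$ or $\Theta$. Subtracting local means and using Poincar\'e's inequality, we get
\[
|\nabla\vartheta|\le C\langle\nabla\Theta\rangle_r,\qquad |\nabla\vc R|\le Cr\langle\nabla\vu\rangle_r\langle\nabla\Theta\rangle_r .
\]
Hence, locally in $\Omega$ as $r\to0$, we have $\vartheta\to\Theta$ in $L^2$, $\nabla\vartheta\to\nabla\Theta$ weakly in $L^2$, and $\Div\vc R\to0$ in $L^1$. The mollified equations give
\[
\Pe\big[\vr^r\partial_t\vartheta+(\vr\vu)^r\cdot\nabla\vartheta+\Div\vc R\big]=\Div(\kappa\nabla\Theta)^r+(\nabla F\cdot\vu)^r.
\]
We multiply by $H'(\vartheta)$ and let $r\to0$. Since $H''(\vartheta)(\kappa\nabla\Theta)^r$ converges strongly in $L^2$, we obtain \eqref{p2}. If $H(0)=H'(0)=0$, then $|H(\Theta)|+|H'(\Theta)|\le C|\Theta|$. The terms produced by a cut--off near $\partial\Omega$ then tend to zero by Hardy's inequality.
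\end{proof}

\begin{Lemma}\label{L2}
Uniformly in $\ep$ and in $\Pe\ge0$,
\begin{equation}\label{p3}
\|\Te\|_{L^\infty((0,T)\times\Omega)}+\|\vue\|_{L^\infty(0,T;L^2)}+\|\nabla\vue\|\le C.
\end{equation}
\end{Lemma}

\begin{proof}
We work on $(0,t)$ and put $\Lambda=\|\vue\|_{L^\infty(0,t;L^2)}$. For $l\ge\|\Theta_{0,\ep}\|_{L^\infty}$, let $a(l)$ be the essential supremum in time of $|\{\Te>l\}|$. Set $z=(\Te-l)^+$ and $w=z\min(z,M)^2$, and use Lemma \ref{L1} with $H'=z\min(z,M)^4$. Then $H$ is comparable to $w^2$, $H''|\nabla\Te|^2$ is comparable to $|\nabla w|^2$, and $H'\le w^{5/3}$. Thus $y=\int\vr_\ep H(\Te)$ satisfies
\[
\Pe\,y'+c\|\nabla w\|_{L^2}^2\le C\Lambda\|w\|_{L^6}^{5/3}a(l)^{2/9},\quad\mbox{whence}\quad \Pe\,y'+cy\le C\Lambda^6a(l)^{4/3}.
\]
Since $y(0)=0$ if $\Pe>0$, we get $y\le C\Lambda^6a(l)^{4/3}$ for every $\Pe\geq 0$. Letting $M\to\infty$ gives $a(l')\le C\Lambda^6(l'-l)^{-6}a(l)^{4/3}$ for $l'>l$. Stampacchia's iteration, applied to $\pm\Te$, yields $|\Te|\le C(1+\Lambda)$ on $(0,t)$.

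Now \eqref{i8}, Korn's inequality and Gronwall's lemma bound $\Lambda$. Hence $\mu(\Te)$ is bounded above and away from zero, and \eqref{i8} also bounds $\nabla\vue$.
\end{proof}

We pass to a subsequence along which $\vue\to\vu$ and $\Te\to\Theta$ weakly-(*) in these spaces. By the stability theorem of DiPerna and Lions \cite{DL}, see \cite[Theorem 2.4]{Lions},
\begin{equation}\label{p4}
\vr_\ep\to\vr\ \mbox{in}\ C([0,T];L^p(\Omega)),\quad p<\infty,
\end{equation}
and $(\vr,\vu)$ solves \eqref{i1}.

\subsection{A local bound for the temperature}

Let $Q_r=(-r^2,0)\times B(0,r)$.

\begin{Lemma}\label{L3}
Given $\frac43<q\le2$, $\Lambda\ge1$ and $\delta>0$, there is $\delta'>0$ with the following property. Let $\theta$, with $\nabla\theta\in L^2(Q_1)$, satisfy the identities \eqref{p2} in $Q_1$, with $1$, $\vc b$, $h$ in place of $\Pe$, $\vu$, $\nabla F\cdot\vu$. Suppose that $\Lambda^{-1}\le\vr,\kappa\le\Lambda$, that $c$ is a constant, and that
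\[
|c|+\|\theta\|_{L^\infty}+\|\vc b\|_{L^q_tL^6_x}+\|h\|_{L^\infty_tL^2_x}\le\Lambda,\qquad \int_{Q_1}(\theta-c)^+\le\delta'.
\]
Then $\theta\le c+\delta$ in $Q_{1/2}$.
\end{Lemma}

\begin{proof}
Let $z_n=(\theta-c-\delta+2^{-n-1}\delta)^+$. Take cut--off functions $\psi_n$ that vanish near the parabolic boundary of $Q_1$, equal one on $Q_{1/2}\cup{\rm supp}\,\psi_{n+1}$, and have first derivatives bounded by $C2^n$. Put
\[
U_n=\|\psi_nz_n\|^2_{L^\infty_tL^2_x}+\|\nabla(\psi_nz_n)\|^2_{L^2(Q_1)},\qquad a_n(t)=|\{\psi_nz_n(t,\cdot)>0\}|.
\]
We test the identity for $H(\theta)=z_n^2$ with $\psi_n^2$. As $z_n$ is bounded,
\[
U_n\le C4^n\int\big(a_n^{1/2}+\|\vc b\|_{L^6}\,a_n^{5/6}\big)\dd t.
\]
In particular, $U_0$ is small if $\delta'$ is small. By the Chebyshev and Sobolev inequalities,
\[
{\rm ess\,sup}\,a_n+\int a_n^{1/3}\dd t\le C4^n\delta^{-2}U_{n-1}.
\]
So $\int a_n^p\dd t\le(C4^n\delta^{-2}U_{n-1})^{p+2/3}$ for $p\ge\frac13$, and
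\[
U_n\le C(\delta)^n\Big(U_{n-1}^{7/6}+U_{n-1}^{5/6+2/(3q')}\Big).
\]
Both exponents exceed one because $q'<4$. Hence $U_n\to0$ if $U_0$ is small.
\end{proof}

We apply the lemma to $\pm\theta$, where $\theta$ arises as follows. Let $s>0$, $\tau=\Pe_\ep s^2$ and $t'\in(\tau,T)$. Let $X$ be a Lipschitz curve on $[t'-\tau,t']$ with $B(X(t),s)\subset\Omega$. Then
\begin{equation}\label{p5}
\theta(\varsigma,y)=\Te(t,X(t)+sy),\qquad t=t'+\tau\varsigma,
\end{equation}
satisfies the required identities in $Q_1$, with
\begin{equation}\label{p6}
\vc b=\frac\tau s(\vue-\dot X),\qquad h=s^2\nabla F\cdot\vue,\qquad \|h\|_{L^\infty_tL^2_x}\le Cs^{1/2}.
\end{equation}
If $\Pe_\ep>0$, then $\Te$ is weakly continuous in time, so bounds on $Q_{1/2}$ also hold at $\varsigma=0$. If $\Pe_\ep=0$, everything remains valid for a.a.\ $t'$, with $\vc b=0$ and $\theta$ independent of $\varsigma$.

\section{Homogenization}\label{H}

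Put $d=\ep^{3-\gamma/4}$ and $B_k=B(x_k,\ep/2)$. The balls $B_k$ are disjoint. Define
\[
\vu_k(t)=[\vue]_{\ep/2}(t,x_k),\qquad \Theta_k(t)=[\Te]_{\ep/2}(t,x_k),\qquad \Theta_k^*(t)=[\Te]_d(t,x_k).
\]
Thus $\Theta_k$ is the temperature of the cell and $\Theta^*_k$ that of the hole. On the set of pairs $(k,t)$ we use the measure $\mm=\ep^3\sum_k{\rm d}t$, whose mass is bounded. If $G_\ep\to G$ in $L^2((0,T)\times\Omega)$ and $\tilde G\in C_c^\infty((0,T)\times\Omega)$, Jensen's inequality gives
\begin{equation}\label{H1}
\limsup_{\ep\to0}\big\|[G_\ep]_{\ep/2}(t,x_k)-\tilde G(t,x_k)\big\|_{L^2(\mm)}\le C\|G-\tilde G\|.
\end{equation}
Similarly, $\vu_k$ is bounded in $L^2(\mm)$.

\begin{Proposition}\label{P1}
For any solenoidal $\ph\in C^\infty_c(\Omega)$ there are solenoidal $\ph_\ep\in W^{1,2}_0(\Omega_\ep)$, equal to $\ph$ outside $\bigcup_kB(x_k,d)$ and converging to $\ph$ weakly in $W^{1,2}_0(\Omega)$, such that
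\begin{equation}\label{H2}
\int_\Omega\mathbb S(\Te,\nabla\vue):\nabla(\ph_\ep-\ph)-\sum_k\mu(\Theta_k^*)\,\mathbb C_k\vu_k\cdot\ph(x_k)\to0\quad\mbox{in}\ L^1(0,T).
\end{equation}
\end{Proposition}

The proof occupies the next three subsections.

\subsection{Test functions}

We use the standard bounds for the model problem, see \cite[Lemma 4.1]{FNN} and \cite[Section 3]{FLS}. For $|\vc e|=1$,
\[
\int|\nabla\vc v^{\vc e}_k|^2\le C\ep^3,\qquad |\nabla^j\vc v_k^{\vc e}(x)|\le C\ep^3|x-x_k|^{-1-j}\quad\mbox{if}\ |x-x_k|\ge2\ep^3,\ j=0,1.
\]
In particular, $|\mathbb C_k|\le C\ep^3$. Cut off $\vc v_k^{\vc e}$ in the annulus $d/2<|x-x_k|<d$, and correct the divergence there by the Bogovskii operator. This gives a solenoidal field $\vc w_k^{\vc e}\in W^{1,2}_0(B(x_k,d))$, equal to $\vc e$ on $T_k$, with $\|\nabla(\vc w^{\vc e}_k-\vc v^{\vc e}_k)\|_{L^2}\le C\ep^3d^{-1/2}|\vc e|$. We claim that every solenoidal $\vc z\in W^{1,2}_0(\Omega_\ep)$ satisfies
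\begin{equation}\label{H3}
\Big|\int(\nabla\vc z+\nabla^{\rm T}\vc z):\nabla\vc w_k^{\vc e}+\mathbb C_k\vc e\cdot[\vc z]_{\ep/2}(x_k)\Big|\le C\ep^3d^{-1/2}|\vc e|\,\|\nabla\vc z\|_{L^2(B_k)}.
\end{equation}

The transposed gradient contributes nothing, as the fields are solenoidal. Let $\vc a=[\vc z]_{2d}(x_k)$, and cut off $\vc z-\vc a$ in the same way in $d<|x-x_k|<2d$. The resulting field $\tilde{\vc z}$ obeys $\|\nabla\tilde{\vc z}\|_{L^2}\le C\|\nabla\vc z\|_{L^2(B_k)}$. Since $\tilde{\vc z}+\vc v_k^{\vc a}$ vanishes on $T_k$, minimality gives $\int\nabla\tilde{\vc z}:\nabla\vc v_k^{\vc e}=-\mathbb C_k\vc e\cdot\vc a$. Replacing $\vc v_k^{\vc e}$ by $\vc w_k^{\vc e}$, and using \eqref{p1} to compare the two means, we obtain \eqref{H3}.

The same cut--off procedure gives solenoidal fields $\vc r_k\in W^{1,2}_0(B(x_k,2\ep^3))$, equal to $\ph-\ph(x_k)$ in $B(x_k,\ep^3)$, with $\int|\nabla\vc r_k|^2\le C\ep^9$. We set
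\begin{equation}\label{H4}
\ph_\ep=\ph-\sum_k\vc w_k^{\ph(x_k)}-\sum_k\vc r_k .
\end{equation}
This field vanishes on the holes. The last sum tends to zero in $W^{1,2}$. The first sum is bounded in $W^{1,2}$, and its support has vanishing measure. Hence $\ph_\ep\to\ph$ weakly.

\subsection{The temperature on the scale of one hole}

\begin{Lemma}\label{L4}
The essential oscillation of $\Te(t,\cdot)$ over $B(x_k,d)$ tends to zero in $\mm$--measure.
\end{Lemma}

\begin{proof}
Use \eqref{p5} with $X\equiv x_k$ and $s=\ep^{3-\gamma/2}$. Then $\Pe_\ep s\to0$, $\tau\to0$ and $d/s\to0$. Since
\[
\|\vue\|^2_{L^6(B(x_k,s))}\le C\big(\|\nabla\vue\|^2_{L^2(B_k)}+s|\vu_k|^2\big),
\]
the drifts associated with the pairs $(k,t')$ satisfy $\int\|\vc b\|^2_{L^2_tL^6_x}\dd\mm\le C\Pe_\ep^2s(\ep^3+s)\to0$.

If the lemma fails, there are $\delta>0$ and a sequence of pairs for which $\vc b\to0$ in $L^2_tL^6_x$, while the oscillation of $\theta(0,\cdot)$ over $B(0,d/s)$ exceeds $3\delta$. Along this sequence $h\to0$, and $\kappa\to\kappa_f$ in measure. The identity for $H=\theta^2$ bounds $\nabla\theta$ in $L^2(Q_{3/4})$. Hence the time derivatives of the rescaled $\vr$ and of $\vr\theta$ are bounded in $L^2_tW_x^{-1,2}$, and both sequences are compact in that space.

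Let $\vr_*$, $\theta_*$ be weak limits of $\vr$, $\theta$. By the compactness just shown, $\vr\theta\to\vr_*\theta_*$ and $\vr\theta^2\to\vr_*\theta_*^2$ weakly. Therefore $\theta\to\theta_*$ in $L^2(Q_{3/4})$, and
\[
\partial_\varsigma\vr_*=0,\qquad \vr_*\partial_\varsigma\theta_*=\kappa_f\Delta\theta_* .
\]
The local energy estimate for this equation applies to all time derivatives of $\theta_*$. So $\theta_*$ is smooth in $\varsigma\in[-\frac14,0]$ with values in $W^{2,2}(B(0,\frac12))$, and in particular continuous.

We may now apply Lemma \ref{L3}, rescaled to a small fixed cylinder $Q_r$, with $c=\theta_*(0,0)$. For small $\ep$, the oscillation of $\theta(0,\cdot)$ over $B(0,r/2)$ is at most $2\delta$. This is a contradiction.
\end{proof}

\subsection{The friction term}

Let $\omega_k(t)=\|\mu(\Te)-\mu(\Theta^*_k)\|_{L^\infty(B(x_k,d))}$. By Lemma \ref{L4} and \eqref{p3}, $\omega_k\to0$ in $L^2(\mm)$. In view of \eqref{H3} and \eqref{H4}, the $L^1(0,T)$ norm of the expression in \eqref{H2} is at most
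\[
C\big(\|\omega_k\|_{L^2(\mm)}+(\ep^3/d)^{1/2}+\ep^3\big)\|\nabla\vue\|\to0 .
\]
This proves Proposition \ref{P1}.

\section{Asymptotic limit}\label{a}

\subsection{Compactness of the velocities}

We argue as in \cite{FLS}. By density, $\psi(t)\ph_\ep$ is an admissible test function in \eqref{i2}. As $\vue\otimes\vue$ is bounded in $L^{4/3}(0,T;L^2)$, the functions $t\mapsto\int\vr_\ep\vue\cdot\ph_\ep$ are equicontinuous. Since $\ph_\ep\to\ph$ in $L^2$, we get $\int\vr_\ep\vue\cdot\ph\to\int\vr\vu\cdot\ph$ in $L^\infty(0,T)$.

The space $V$ of solenoidal fields in $W^{1,2}_0(\Omega)$ embeds compactly in $L^2$. Hence $\vr_\ep\vue\to\vr\vu$ in $L^2(0,T;V^*)$, and $\iint\vr_\ep|\vue|^2\to\iint\vr|\vu|^2$. With \eqref{p3} and \eqref{p4}, this gives
\begin{equation}\label{a1}
\vue\to\vu\ \mbox{in}\ L^2(0,T;L^p(\Omega)),\quad p<6 .
\end{equation}

\subsection{Strong convergence of the temperature}

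Lemma \ref{L1} with $H=\Theta^2/2$ yields, for all $t$,
\begin{equation}\label{a2}
\frac{\Pe_\ep}2\int\vr_\ep\Te^2(t)+\int_0^t\!\!\int\kappa_\ep|\nabla\Te|^2\le\frac{\Pe_\ep}2\int\vr_{0,\ep}\Theta_{0,\ep}^2+\int_0^t\!\!\int\Te\nabla F\cdot\vue .
\end{equation}
Thus $\|\nabla\Te\|^2\le C(1+\Pe_\ep)$. As $\kappa_\ep\to\kappa_f$ in measure, we can pass to the limit in \eqref{i3}, after dividing by $\Pe_\ep$ if $\Pe_0=\infty$. This gives the heat equation stated in Theorem \ref{T1}. For strong convergence we distinguish three cases.

If $\Pe_0=0$, then \eqref{a2} gives $\limsup\iint\kappa_\ep|\nabla\Te|^2\le\iint\Theta\nabla F\cdot\vu=\iint\kappa_f|\nabla\Theta|^2$. So $\nabla\Te\to\nabla\Theta$ in $L^2$.

If $0<\Pe_0<\infty$, then $\vr_\ep\Te\to\vr\Theta$ in $C_{\rm weak}([0,T];L^2)$, while $\Te\to\Theta$ weakly in $L^2(0,T;W^{1,2}_0)$. So $\iint\vr_\ep\Te^2\to\iint\vr\Theta^2$.

If $\Pe_0=\infty$, we again have $\vr_\ep\Te\to\vr\Theta$ in $C_{\rm weak}([0,T];L^2)$. By Hardy's inequality for $\vu$, the zero extensions of $\vr$ and $\vr\Theta$ solve the transport equation in $R^3$. By renormalization \cite{DL}, $\int_\Omega\vr\Theta^2$ is constant in time. Dividing \eqref{a2} by $\Pe_\ep$ and using lower semicontinuity, we find $\int\vr_\ep\Te^2(t)\to\int\vr\Theta^2(t)$ for all $t$, and $\|\nabla\Te\|^2=o(\Pe_\ep)$.

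Consequently,
\begin{equation}\label{a3}
\Te\to\Theta\ \mbox{in}\ L^p((0,T)\times\Omega),\ p<\infty;\qquad \ep\|\nabla\Te\|\to0\ \mbox{in case (A)}.
\end{equation}

\subsection{The temperature of the holes}

The following statement is the central step of the proof.

\begin{Proposition}\label{P2}
In case {\rm(A)}, and almost surely in case {\rm(B)},
\[
\int|\Theta_k^*-\Theta_k|\,|\vu_k|\dd\mm\to0 .
\]
\end{Proposition}

We begin with a construction common to both cases. It involves an exponent $q\in(\frac43,2]$ and parameters, to be chosen later, such that
\[
\ep^{3/2}\le s\le\ep/4,\qquad \tau=\Pe_\ep s^2\to0,\qquad \eta\to0 .
\]
Let $\Gamma\ge|\nabla\vue|$ be a large fixed multiple of the spatial maximal function of $|\nabla\vue|$. Then $\|\Gamma\|\le C$, and $|\vue(x)-\vue(y)|\le|x-y|(\Gamma(x)+\Gamma(y))$ for $x,y$ outside a null set, see \cite{CDL}. Averaging over translations gives
\begin{equation}\label{a4}
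\big|[\vue]_s(x)-[\vue]_s(y)\big|\le|x-y|\big(\langle\Gamma\rangle_s(x)+\langle\Gamma\rangle_s(y)\big).
\end{equation}

Let $\Xi$ be the set of pairs $\xi=(k,t')$ with $\tau<t'<T$. The field $[\vue]_s$ is bounded by $Cs^{-3/2}$ and belongs to $L^2(0,T;W^{1,\infty})$. We may therefore define $X_\xi$ by
\[
\dot X_\xi=[\vue]_s(t,X_\xi),\qquad X_\xi(t')=x_k .
\]
For a function $G$ and $0\le\sigma\le1$, put
\[
G_\xi(\sigma)=\langle G\rangle_s(t,X_\xi(t)),\qquad t=t'-\tau\sigma .
\]
We follow each trajectory backwards only as long as it has met little strain. Let $\sigma_\xi$ be the largest number in $[0,1]$ with
\begin{equation}\label{a5}
\int_0^{\sigma_\xi}(\tau\Gamma_\xi)^q\dd\sigma\le\eta^q,
\end{equation}
and let $I_\xi=[t'-\tau\sigma_\xi,t']$. Equality holds in \eqref{a5} if $\sigma_\xi<1$.

By H\"older's inequality, the integral of $\langle\Gamma\rangle_s$ along $X_\xi$ over $I_\xi$ is at most $\eta$. Thus \eqref{a4} and Gronwall's lemma give, for small $\ep$,
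\begin{equation}\label{a6}
\int_{I_\xi\cap I_\zeta}|\dot X_\xi-\dot X_\zeta|\dd t\le3\eta\,|X_\xi(t_0)-X_\zeta(t_0)|\quad\mbox{for any}\ t_0\in I_\xi\cap I_\zeta .
\end{equation}
In particular, for fixed $t'$ and $\sigma$, the points $X_\xi(t'-\tau\sigma)$ with $\sigma_\xi\ge\sigma$ are $\ep/2$--separated. We sum over the disjoint balls of radius $\ep/4$ around them and integrate in $t'$. For each $\sigma$ we obtain, using \eqref{p1} for the second bound,
\begin{equation}\label{a7}
\int_{\{\sigma_\xi\ge\sigma\}}G_\xi(\sigma)^2\dd\mm\le C\min\Big\{\frac{\ep^3}{s^3}\|G\|^2,\ \|G\|^2+\frac{\ep^3}s\|\nabla G\|^2\Big\}.
\end{equation}
Taking $G=\vue$, we see that the length $L_\xi$ of the curve $X_\xi|_{I_\xi}$ satisfies
\begin{equation}\label{a8}
\|L_\xi\|_{L^2(\mm)}\le C\tau .
\end{equation}

\begin{Lemma}\label{L5}
Let $\Xi'=\Xi'_\ep\subset\Xi$. Suppose that, for all $\tilde\Theta\in C^\infty_c((0,T)\times\Omega)$,
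\begin{equation}\label{a9}
\mm\{\xi\in\Xi':\sigma_\xi<1\}\to0,\qquad \limsup_{\ep\to0}\int_{\Xi'}\int_0^{\sigma_\xi}(\Te-\tilde\Theta)_\xi\dd\sigma\dd\mm\le C\|\Theta-\tilde\Theta\| .
\end{equation}
Then $\Theta^*_k-\Theta_k\to0$ in $\mm$--measure on $\Xi'$.
\end{Lemma}

\begin{proof}
Discard those $\xi$ for which $\sigma_\xi<1$, or $L_\xi>\sqrt\tau$, or ${\rm dist}[x_k,\partial\Omega]\le\sqrt\tau+s$. Their measure tends to zero. For the others, define $\theta$ by \eqref{p5} with $X=X_\xi$. By \eqref{p6}, \eqref{a5} and the Sobolev--Poincar\'e inequality, $\|\vc b\|_{L^q_tL^6_x}\le C\eta$.

Take $\tilde\Theta$ bounded by the constant in \eqref{p3}, and put $c=\tilde\Theta(t',x_k)$. Uniformly in $\xi$,
\[
\int_{Q_1}|\theta-c|\le C\int_0^1(\Te-\tilde\Theta)_\xi\dd\sigma+o(1).
\]
Fix $\delta>0$. As $d\le s/2$, Lemma \ref{L3} gives $|\Theta_k^*(t')-c|\le\delta$ outside a set of measure at most $C\|\Theta-\tilde\Theta\|/\delta'+o(1)$. By \eqref{H1}, $|\Theta_k(t')-c|\le\delta$ outside a set of measure at most $C\|\Theta-\tilde\Theta\|^2/\delta^2+o(1)$. It remains to let $\tilde\Theta\to\Theta$.
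\end{proof}

\begin{proof}[Proof of Proposition \ref{P2} in case {\rm(A)}]
By \eqref{a3} there are numbers $\beta\to0$ with $\beta\ge\ep^{1/2}$ and $\beta^{-1}\ep^2\|\nabla\Te\|^2\to0$. Take
\[
s=\beta\ep,\qquad q=2,\qquad \eta=\beta^{1/4}.
\]
Then $\tau\le C\beta^2$. The first bound in \eqref{a7} gives
\[
\mm\{\sigma_\xi<1\}\le C\eta^{-2}\tau^2\beta^{-3}\le C\beta^{1/2}.
\]
The second bound, with $G=\Te-\tilde\Theta$, gives the other half of \eqref{a9} for $\Xi'=\Xi$. The conclusion follows from Lemma \ref{L5}, since the temperatures are bounded and $\vu_k$ is bounded in $L^2(\mm)$.
\end{proof}

\subsection{Random holes}

We now prove Proposition \ref{P2} in case (B). By case (A) we may assume $\ep^{-2}\le\Pe_\ep\le\ep^{\gamma-3}$. We take
\[
\tau=\ep^{\gamma/5},\qquad s^2=\tau/\Pe_\ep\in[\ep^{3-4\gamma/5},\ep^{2+\gamma/5}],\qquad \eta=\tau^{1/2},\qquad q=\frac43+\frac\gamma{15}.
\]
The bound \eqref{a7} is now too weak for \eqref{a9}. We improve it by also averaging over the time $t'$ at which a trajectory meets its hole. Fix a small $\delta>0$ with $1/\delta$ an integer. In Steps 1 and 2, constants may depend on $\delta$.

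\medskip\noindent{\bf Step 1. Few holes lie along a bundle of curves.}
Divide a fixed large cube, containing the unit neighbourhood of $\Omega$, into a grid of cubes of side $s$. A \emph{layer} consists of the grid cubes between two consecutive parallel grid planes. A \emph{bundle} is a family of curves $y_i:[t_0,t_i]\to R^3$, $i=1,\dots,m$, with $0\le t_0\le t_i\le T$, such that:
\begin{itemize}
\item each $y_i$ has length at most $\tau/\delta$ and Lipschitz constant at most $\ep^{-3}$;
\item the points $y_i(t_0)$ lie in distinct cubes of one layer;
\item on the common interval of definition, $y_i-y_j$ has total variation at most $|y_i(t_0)-y_j(t_0)|$.
\end{itemize}

\begin{Lemma}\label{L6}
Almost surely, for all small $\ep$ and all bundles, the number of centres $x_k$ within distance $2s$ of a bundle of $m$ curves is at most
\[
C\big(\ep^{-3}s^2\tau\,m+|\log\ep|^2\ep^{-1}m^{2/3}\big).
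\]
\end{Lemma}

\begin{proof}
Fix $m$, and note that $m\le Cs^{-2}\le C\ep^{-3}$. Put $r=\max(s,\ep m^{-1/6})\le\ep$. We describe each bundle up to an error $Cr$ by a short code.

Group the cubes of the layer into dyadic squares of sides $\ell=2^js$. There are $N\le C|\log\ep|$ generations, the last consisting of one square. To each square containing starting points, assign a curve that starts in it and has the largest $t_i$. The \emph{increment} of such a square is its curve minus the curve of its parent; for the largest square it is the curve itself. Each increment is defined on the whole interval of the square's curve, is bounded, and has variation at most $C\ell$. Each $y_i$ is the sum of the $N$ increments of the squares containing its starting point.

An increment can be approximated uniformly within $r/N$ by a step function with at most $C(1+N\ell/r)$ steps. Since $\ep^{-3}\ep^5\ll r/N$, the jump times and the values can be taken in fixed grids of mesh $\ep^5$. The total number of steps is at most
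\[
C\sum_\ell\min(m,\ell^{-2})\Big(1+\frac{N\ell}r\Big)\le CN\Big(m+\frac{\sqrt m}r\Big)\le CN\ep^{-1}m^{2/3}.
\]
The code lists the starting cubes, the times $t_0,t_i$ rounded to the grid, and these step functions. Each entry takes at most $\ep^{-C}$ values. So there are at most $e^{E}$ codes, where $E=C|\log\ep|^2\ep^{-1}m^{2/3}$.

For each code that occurs, fix one bundle having it, and let $A$ be its $Cr$--neighbourhood. This set is deterministic. It contains the $2s$--neighbourhood of every bundle with the same code, and $|A|\le Cmr^2\tau$. By \eqref{i6}, the number $J$ of centres in $A$ has expectation
\[
\overline J\le C\ep^{-3}mr^2\tau\le C\big(\ep^{-3}s^2\tau m+\ep^{-1}m^{2/3}\big).
\]
By independence, the expectation of $e^J$ is at most $e^{2\overline J}$. Hence ${\rm Prob}\{J\ge2\overline J+2E\}\le e^{-2E}$. Summing over the codes and over $m$ leaves a probability at most $C\ep^{-3}e^{-1/\ep}$. The Borel--Cantelli lemma concludes the proof.
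\end{proof}

From now on the holes belong to the event on which Lemma \ref{L6} holds for all of the countably many $\delta$. The rest of the argument is deterministic.

\medskip\noindent{\bf Step 2. Moving trajectories do not concentrate.}
Let $\vc e$ be one of the six unit vectors along the axes. Let $\Xi_{\vc e}$ be the set of $\xi=(k,t')\in\Xi$ such that $L_\xi\le\tau/\delta$ and
\begin{equation}\label{a10}
(x_k-X_\xi(t'-h))\cdot\vc e\ge\delta h,\qquad |x_k-X_\xi(t'-h)|\le h/\delta\qquad\mbox{for all}\ s\le h\le\tau\sigma_\xi .
\end{equation}
For each $t$, define a measure of bounded mass, supported in the unit neighbourhood of $\Omega$, by
\[
\phi_t(A)=\tau^{-1}\mm\{\xi\in\Xi_{\vc e}:\ t\in I_\xi,\ X_\xi(t)\in A\}.
\]
We claim that, for every union $A$ of grid cubes,
\begin{equation}\label{a11}
\phi_t(A)\le C|A|^{2/3+\gamma/15}.
\end{equation}

Let $S$ be a layer orthogonal to $\vc e$. Suppose that $\xi=(k,t')$ and $\zeta=(k,t'+h)$, with $h\ge s$, both contribute to $\phi_t(S)$. At time $t'$, the vector $X_\xi-X_\zeta$ satisfies the two bounds in \eqref{a10}. By \eqref{a6}, its $\vc e$--component at time $t$ is at least $\delta h-3\eta h/\delta\ge\delta h/2$. Hence $h\le2s/\delta$. So each hole contributes to $\phi_t(S)$ only through a set of times $t'$ of measure at most $Cs$.

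Let $A\cap S$ consist of $m_S$ cubes. For every hole contributing to $\phi_t(A\cap S)$, choose one contributing trajectory. Among the chosen trajectories that lie in the same cube at time $t$, keep one with the largest $t'$. By \eqref{a6}, the retained curves $X_\xi|_{[t,t']}$ form a bundle, and all the centres in question lie within distance $2s$ of it.

There are $O(1/s)$ layers, and $\sum_Sm_S=|A|s^{-3}$. Lemma \ref{L6} and H\"older's inequality give
\[
\phi_t(A)\le\frac{C\ep^3s}\tau\sum_S\Big(\frac{s^2\tau}{\ep^3}m_S+\frac{|\log\ep|^2}\ep m_S^{2/3}\Big)\le C|A|+C\frac{|\log\ep|^2}\tau\Big(\frac{\ep^3}{s^2}\Big)^{2/3}|A|^{2/3}.
\]
The last coefficient is at most $C|\log\ep|^2\ep^{\gamma/3}\le C\ep^{3\gamma/10}$. A non--empty $A$ satisfies $\ep^{9/2}\le|A|\le C$, and \eqref{a11} follows.

For $G\in L^2(R^3)$, the grid cubes meeting $\{\langle G\rangle_s>z\}$ have total volume at most $Cz^{-2}\|G\|^2_{L^2}$. Since $q<2(\frac23+\frac\gamma{15})$, estimate \eqref{a11} implies $\int\langle G\rangle_s^q\dd\phi_t\le C\|G\|_{L^2}^q$. For $G$ depending also on time, integration in $t$ yields
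\[
\int_{\Xi_{\vc e}}\int_0^{\sigma_\xi}G_\xi^q\dd\sigma\dd\mm\le C\|G\|^q .
\]
With $G=\Gamma$ we get $\mm\{\xi\in\Xi_{\vc e}:\sigma_\xi<1\}\le C(\tau/\eta)^q\to0$. With $G=\Te-\tilde\Theta$ we get the rest of \eqref{a9}. By Lemma \ref{L5},
\begin{equation}\label{a12}
\Theta_k^*-\Theta_k\to0\ \mbox{in}\ \mm\mbox{--measure on}\ \bigcup_{\vc e}\Xi_{\vc e}.
\end{equation}

\medskip\noindent{\bf Step 3. Trajectories move with the velocity of the cell.}
We show that
\begin{equation}\label{a13}
\sup_{s\le h\le\tau\sigma_\xi}\Big|\frac{x_k-X_\xi(t'-h)}h-\vu_k(t')\Big|\to0\quad\mbox{in}\ L^2(\Xi,\mm),
\end{equation}
where an empty supremum is zero. Let $\vc v$ be a smooth spatial mollification of $\vue$ at scale $\ell=\tau^{1/3}$. Then $\|\vue-\vc v\|\le C\ell$, $\|\nabla\vc v\|\le C$ and $|\nabla\vc v|\le C\ell^{-5/2}$. For $\tilde\vu\in C_c^\infty((0,T)\times\Omega)$, write
\[
\begin{split}
\dot X_\xi(t)-\vu_k(t')={}&[\vue-\vc v]_s(t,X_\xi)+\big([\vc v]_s(t,X_\xi)-\vc v(t,x_k)\big)\\
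&+(\vc v-\tilde\vu)(t,x_k)+\big(\tilde\vu(t,x_k)-\vu_k(t')\big).
\end{split}
\]
We average the modulus of each term over $(t'-h,t')$, take the supremum in $h$, and estimate the result in $L^2(\mm)$.

For the first term it suffices to consider $O(|\log\ep|)$ dyadic values of $h$, with the integrand set to zero outside $I_\xi$. By \eqref{a7} and $\ep^3/s\le\ell^2$, each value contributes at most $C\ell$. The second term is bounded by $C\ell^{-5/2}(s+L_\xi)$, so it contributes $O(\tau^{1/6})$ by \eqref{a8}.

For the third term we use the maximal theorem in $t$, together with \eqref{H1}; note that $\vc v$ oscillates by at most $C\ep\ell^{-5/2}\to0$ on $B_k$. The contribution is at most $C\|\vu-\tilde\vu\|+o(1)$. By \eqref{H1}, the same bound holds for the fourth term. Letting $\tilde\vu\to\vu$ proves \eqref{a13}.

\medskip\noindent{\bf Step 4. Conclusion.}
Suppose that $4\delta\le|\vu_k(t')|\le1/(2\delta)$, that $L_\xi\le\tau/\delta$, and that the supremum in \eqref{a13} is at most $\delta$. Then $\xi$ belongs to some $\Xi_{\vc e}$. By Chebyshev's inequality, \eqref{a8} and \eqref{a13},
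\[
\limsup_{\ep\to0}\ \mm\Big(\{|\vu_k|\ge4\delta\}\setminus\bigcup_{\vc e}\Xi_{\vc e}\Big)\le C\delta^2,
\]
with $C$ independent of $\delta$. Together with \eqref{a12} and the Cauchy--Schwarz inequality, this gives
\[
\limsup_{\ep\to0}\int|\Theta^*_k-\Theta_k|\,|\vu_k|\dd\mm\le C\delta.
\]
As $\delta$ is arbitrarily small, Proposition \ref{P2} is proved.

\subsection{The limit momentum equation}

By Proposition \ref{P2}, the bound $|\mathbb C_k|\le C\ep^3$ and the uniform continuity of $\mu$ on bounded sets, we may replace $\Theta_k^*$ by $\Theta_k$ in \eqref{H2}. Moreover, for $\psi\in C^\infty_c[0,T)$,
\begin{equation}\label{a14}
\int_0^T\psi\sum_k\mu(\Theta_k)\mathbb C_k\vu_k\cdot\ph(x_k)\dd t\to\int_0^T\!\!\int_\Omega\psi\,\mu(\Theta)\mathbb D\vu\cdot\ph .
\end{equation}
Indeed, for smooth functions in place of the temperature and the velocity this is \eqref{i5}. The error of the replacement is controlled by \eqref{H1}, \eqref{a1} and \eqref{a3}.

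We now test \eqref{i2} with $\psi\ph_\ep$. The products $\vr_\ep\vue\otimes\vue$ converge strongly in $L^1(0,T;L^2)$, and $\mathbb S(\Te,\nabla\vue)\to\mathbb S(\Theta,\nabla\vu)$ weakly in $L^2$. The terms containing the time derivative, the forces and the initial data converge as well. What remains is the viscous term in \eqref{H2}, whose limit is given by \eqref{a14}. We arrive at \eqref{i9}, and Theorem \ref{T1} follows.

\section{Optimality}\label{o}

In this section $\vr_\ep\equiv1$. We use the construction \eqref{H3}, \eqref{H4} with $d=\ep^{11/4}$; it does not involve $\Pe_\ep$.

\subsection{Bounded domains}

We prove (a) and (b) of Theorem \ref{T2}. Choose coordinates such that $B(0,2R)\subset\Omega$ and, in case (a), the planes are orthogonal to $\vc e^3$. Let
\[
\vu(x)=a(|x|)\,\vc e^3\times x,\qquad 0\not\equiv a\in C^\infty_c(0,R).
\]
Let $\vue=\vu_{0,\ep}$ be the time independent field \eqref{H4} built from $\ph=\vu$. By hypothesis we can choose $r\ge\ep^2$ such that $\Pe_\ep r^2\to\infty$, with $r=o(\ep)$ in case (a) and $r=o(\ep^{3/2})$ in case (b).

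Let $Z$ be the union of the circles obtained by rotating the centres $x_k\in B(0,R)$ about the third axis. Its $3r$--neighbourhood has volume $O(r/\ep)$ in case (a) and $O(r^2/\ep^3)$ in case (b). Both quantities tend to zero.

Let $\Theta_{0,\ep}$ be the characteristic function of the $2r$--neighbourhood of $Z$, mollified at scale $r$ with a radial kernel. It is axisymmetric, equals one within distance $r$ of $Z$, tends to zero in $L^2$, and satisfies $|\Delta\Theta_{0,\ep}|\le Cr^{-2}$. Since $\vue=\vu$ at distance greater than $d$ from $Z$, we have $\vue\cdot\nabla\Theta_{0,\ep}=0$. The solution $\Te$ of the linear problem \eqref{i3}, \eqref{i4} therefore obeys, by the maximum principle,
\[
|\Te-\Theta_{0,\ep}|\le\frac{CT}{\Pe_\ep r^2}\to0 .
\]
Thus, uniformly in time, $\Te\to0$ in $L^2(\Omega)$, while $\Te\to1$ uniformly on the support of $\vue-\vu$.

It remains to define the force. Put $\vc g=\Div(\vu\otimes\vu)-\mu(0)\Delta\vu+\mu(1)\mathbb D\vu$. For solenoidal $\vc z\in W^{1,2}_0(\Omega_\ep)$, let
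\[
\mathcal R_\ep(t)\vc z=\int_\Omega\big(\mathbb S(\Te,\nabla\vue)-\vue\otimes\vue\big):\nabla\vc z-\langle\vc g,\vc z\rangle .
\]
Suppose that such fields $\vc z_\ep$ converge weakly in $W^{1,2}_0(\Omega)$ to $\vc z$. Note that $\mathbb S(\Te,\nabla\vue):\nabla\vc z_\ep=\mathbb S(\Te,\nabla\vc z_\ep):\nabla\vue$. By \eqref{H3}, \eqref{H4}, \eqref{i5} and the behaviour of $\Te$, uniformly in $t$,
\[
\int\mathbb S(\Te,\nabla\vue):\nabla\vc z_\ep\to\mu(0)\int\nabla\vu:\nabla\vc z+\mu(1)\int\mathbb D\vu\cdot\vc z .
\]
Also $\vue\to\vu$ in $L^4$. Hence $\mathcal R_\ep(t)\vc z_\ep\to0$ for every bounded sequence $\vc z_\ep$, so the norm of $\mathcal R_\ep(t)$ tends to zero uniformly in $t$.

Extend $\mathcal R_\ep(t)$ to $W^{1,2}_0(\Omega)$ by orthogonal projection, and set $\vc g_\ep=\vc g+\mathcal R_\ep$. Then \eqref{i7} holds, and $(1,\vue,\Te)$ is a weak solution, with equality in \eqref{i8}. Its limit $(1,\vu,0)$ solves the momentum equation with friction $\mu(1)\mathbb D\vu$. It does not solve \eqref{i9}, since testing the difference with $\vu$ gives $(\mu(1)-\mu(0))\int\mathbb D\vu\cdot\vu\ne0$.

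\subsection{An example without driving force}

We prove (c). Here $\mathbb D=3\pi\mathbb I$ by Stokes' law. Fix an integer $j$ and a smooth, even, $1$--periodic function $\chi$ with
\[
0\le\chi\le1=\chi(0),\qquad \int_0^1\chi\le1/j,\qquad |\chi''|\le Cj^2 .
\]
Let $\Pe_\ep=j^3\ep^{-2}$, $\Theta_{0,\ep}=\chi(x_3/\ep)$ and $\vu_{0,\ep}\to\vc e^1$. We take the data and the weak solutions $\ep$--periodic and invariant under the reflections in $x_2$ and in $x_3$. Such solutions result from the usual Galerkin construction in the class of symmetric fields. Then $0\le\Te\le1$, $\int\Te\le1/j$, and the mean velocity is $U_\ep(t)\vc e^1$ with $U_\ep$ bounded.

Introduce the variables
\[
y=\frac1\ep\Big(x-\vc e^1\int_0^tU_\ep\Big),\qquad \vc b(t,y)=\frac{\vue-U_\ep\vc e^1}\ep,\qquad \theta(t,y)=\Te .
\]
On the unit torus, $\vc b$ has mean zero and is bounded in $L^2_tW^{1,2}_y$. The equations become
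\[
\partial_t\theta+\vc b\cdot\nabla\theta=j^{-3}\Delta\theta,\qquad \ep^2(\partial_t\vc b+\vc b\cdot\nabla\vc b)+\ep\dot U_\ep\vc e^1+\nabla p=\Div\mathbb S(\theta,\nabla\vc b).
\]
The second one holds outside a ball of radius $\ep^2/2$ that moves with speed $O(1/\ep)$. Along a subsequence, $\vc b\to\vc b_*$ weakly, and $\theta\to\theta_*$ in $L^2$ by the Aubin--Lions lemma.

A smooth solenoidal test field of mean zero can be made to vanish on the ball by a solenoidal correction supported in the doubled ball. The correction has mean zero, it is $O(\ep)$ in $W^{1,2}$, and its time derivative is $O(1)$ in $L^2$. The term with $\dot U_\ep$ drops out, and the other inertial terms tend to zero. Thus $\int\mathbb S(\theta_*,\nabla\vc b_*):\nabla\ph=0$ for a.a.\ $t$ and all solenoidal $\ph$, whence $\vc b_*=0$.

It follows that $\theta_*=\theta_*(t,y_3)$ solves the heat equation with diffusivity $j^{-3}$ and datum $\chi$. In particular, $|\theta_*(t,0)-1|\le CT/j$. Apply Lemma \ref{L3} to $\pm\theta$ on small fixed cylinders, taking for $c$ the maximum of $\pm\theta_*$ there. This shows that $\theta\to\theta_*$ locally uniformly for $t>0$. Hence $\Te\to\theta_*(t,0)$ uniformly on the balls $B(x_k,d)$, for each $t>0$.

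Finally, test \eqref{i2} with the field \eqref{H4} built from $\ph=\vc e^1$, and use \eqref{H3}. We find that $\vue\to U\vc e^1$ in $L^2$, where
\[
\dot U=-3\pi\mu(\theta_*(t,0))\,U,\qquad U(0)=1 .
\]
Now let $j\to\infty$ and choose a diagonal sequence $\ep_j$ with $\Lambda_{\ep_j}\ge j^3$. Along it, $\Theta_{0,\ep}\to0$ and $\Te\to0$, while $\vue\to e^{-3\pi\mu(1)t}\vc e^1$. Equation \eqref{i9} would require the decay rate $3\pi\mu(0)$. This completes the proof of Theorem \ref{T2}.

\end{document}
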